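\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,bbm,url}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbbm 1}

\title[Short proofs of bounds on the fractal uncertainty exponent]%
{Short proofs of two bounds\\ on the fractal uncertainty exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, finite-dimensional proofs of Kangabire's two theorems on the
fractal uncertainty principle for discrete Cantor sets. The first says that an
interval alphabet of dimension $\delta\in(\frac12,1)$ has an exponent which is
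exponentially small as the base grows. We obtain it by evaluating a Chebyshev
polynomial at one point, and the rate improves by a factor of four. The second
gives a large exponent for $\delta\le\frac12$ after a generic dilation. We obtain
it from the power series of the exponential function.
\end{abstract}

\maketitle

\section{Introduction}

Open quantum baker's maps are matrix models of chaotic scattering, studied by
Nonnenmacher--Zworski~\cite{NZ07} and Dyatlov--Jin~\cite{DJ17,DJ18} among others.
Such a map $B_N:\mathbb C^N\to\mathbb C^N$ is built from a base $M$ dividing $N$,
a cutoff function, and an alphabet $\A\subset\Z_M=\{0,\dots,M-1\}$ with
$1<|\A|<M$. Its trapped set is described by the discrete Cantor sets
\[
\C_k=\{a_0+a_1M+\dots+a_{k-1}M^{k-1}:a_0,\dots,a_{k-1}\in\A\}\subset\Z_{M^k},
\]
whose dimension is $\delta=\log|\A|/\log M$. Let $\F_N$ denote the unitary discrete
Fourier transform and $\one_X$ the multiplication by the indicator function
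of~$X$. The \emph{fractal uncertainty exponent} is
\begin{equation}\label{eqn: beta}
\beta=-\lim_{k\to\infty}\frac{\log r_k}{k\log M},\qquad
r_k=\|\one_{\C_k}\F_{M^k}\one_{\C_k}\|.
\end{equation}
Dyatlov--Jin~\cite{DJ17} showed that the limit exists, that the spectral radius of
$B_{M^k}$ is at most $M^{-\beta}+o(1)$ as $k\to\infty$, and that
\begin{equation}\label{eqn: range}
\max\Big(0,\frac12-\delta\Big)<\beta\le\frac12-\frac\delta2.
\end{equation}

The following is known about the gap in the first inequality for the worst
alphabets, when $M$ is large.
\begin{itemize}
\item For $\delta<\frac12$ it lies between two negative powers of $M$, and for
$\delta=\frac12$ it has order $1/\log M$, by~\cite[\S3]{DJ17}.
\item For $\delta>\frac12$, Dyatlov~\cite[Conjecture~4.4]{D19} conjectured that it
tends to zero. Hu~\cite{H21} proved this with the bound $C/\log M$. A proof of the
conjecture is also presented by Edwin~\cite{E23}.
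\item Kangabire~\cite[Theorem~1]{K24} proved that for $\delta>\frac12$ it is
exponentially small.
\end{itemize}
Our main purpose is to give a simpler proof of the last result.

\begin{theo}\label{thm: small}
Let $\frac12<\delta<1$ and $\A=\{l\in\Z_M:|l-\frac M2|\le\frac12M^\delta\}$. For all
$M$ large enough depending on $\delta$,
\begin{equation}\label{eqn: small}
\beta\ \le\ M^\delta e^{-\pi M^{2\delta-1}}\ \le\ 170\,e^{-\frac\pi4M^{2\delta-1}}.
\end{equation}
These Cantor sets have dimension $\delta+O(M^{-\delta}/\log M)$.
\end{theo}

The rightmost expression in~\eqref{eqn: small} is the bound of~\cite{K24}. We keep
the product form of the test function used there, which is credited to a
suggestion of Cohen, and we change its one-digit factor. In~\cite{K24} this factor
is a truncated Gaussian. Its analysis takes Poisson summation, an estimate of the
truncation error, tail bounds for a periodized Gaussian, and a lower bound on the
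norm. We use instead the Chebyshev window of Dolph~\cite{Do46}, and these steps
disappear. The window is exactly supported in $\A$, and its Fourier series is at
most~$1$ in modulus over the missing digits. It remains only to compute that
series at one point.

Related ideas appear in the work of Barnett~\cite{B22}, who bounds the condition
number of a single Fourier submatrix and gains in the rate by replacing a Gaussian
with a Kaiser--Bessel window. Badalucco--Franchi~\cite[Lemma~2.4]{BF26} use
Chebyshev polynomials in the opposite direction, to prove a fractal uncertainty
principle.

The other theorem of~\cite{K24}, a case of~\cite[Conjecture~4.5]{D19}, also has a
short proof. For an integer $N=\alpha M^k$ with $k\ge1$ and $1\le\alpha<M$, put
\[
\C_k(N)=\{\lceil\alpha j\rceil:j\in\C_k\}\subset\Z_N.
\]

\begin{theo}\label{thm: dilated}
Let $\A=\{0,\dots,L-1\}$, where $L=M^\delta$ is an integer and
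$0<\delta\le\frac12$, and let $N=\alpha M^k$ be as above. Assume that $p,q$ are
coprime integers with
\begin{equation}\label{eqn: approx}
1\le q\le L,\qquad\Big|\frac\alpha M-\frac pq\Big|\le\frac1{qL},
\end{equation}
and put $\gamma=\log q/\log M$. Then, with $C_0=2e^{6\pi}$,
\begin{equation}\label{eqn: dilated}
\|\one_{\C_k(N)}\F_N\one_{\C_k(N)}\|\le C_0^k\,N^{-(\frac12-\delta+\frac\gamma2)}.
\end{equation}
In particular, if $\epsilon>0$ and $M\ge C_0^{1/\epsilon}$, this norm is at most
$N^{-(\frac12-\delta+\frac\gamma2)+\epsilon}$ for every $k\ge1$.
\end{theo}

The last sentence is~\cite[Theorem~2]{K24}, with $k_0=1$. For most $\alpha$ the
value of $\gamma$ is close to $\delta$, so that the exponent is close to the upper
bound in~\eqref{eqn: range}. The proof in~\cite{K24} passes to the Fourier
transform on the line, applies Schur's test, and estimates exponential sums
recursively. We work with matrices throughout and observe that the
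submultiplicativity argument of~\cite{DJ17} survives dilation up to a constant.
A spectral gap for $B_N$ with $N\in M\mathbb N$ is deduced from this theorem
in~\cite[Theorem~3]{K24} by the argument of~\cite[\S5.1]{DJ18}. We do not revisit
that deduction.

The proofs of Theorems~\ref{thm: small} and~\ref{thm: dilated} are independent of
each other and use no estimate from the papers cited above.

\section{Preliminaries}

We write $\e(t)=e^{-2\pi it}$, use Euclidean norms and the corresponding operator
norms, and normalize
\[
\F_Nu(j)=\frac1{\sqrt N}\sum_{l\in\Z_N}\e\Big(\frac{jl}N\Big)u(l).
\]
For $f\in\mathbb C^M$ let $P_f(x)=\sum_{b\in\Z_M}f(b)\e(bx)$. Since $\F_M$ preserves
the norm of the vector $(f(b)\e(by))_b$, we have
\begin{equation}\label{eqn: parseval}
\frac1M\sum_{a\in\Z_M}\Big|P_f\Big(\frac aM+y\Big)\Big|^2=\|f\|^2
\quad\text{for all }y\in\mathbb R.
\end{equation}
Set $\C_0=\{0\}$, so that $r_0=1$. Separating the lowest or the highest digit gives
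\begin{equation}\label{eqn: digits}
\C_k=\A+M\C_{k-1}=\C_{k-1}+M^{k-1}\A,
\end{equation}
with unique representations in both sums. As in the fast Fourier transform and
in~\cite{DJ17}, we use the first splitting for the input variable and the second
for the output variable.

\section{An exponentially small exponent for interval alphabets}

We begin by bounding the loss caused by one extra digit. This is a one-step form of
the product construction in~\cite[\S\S2--3]{K24}.

\begin{lemm}\label{lemma: one step}
Let $f\in\mathbb C^M$ be nonzero and supported in $\A$, and assume that
\begin{equation}\label{eqn: bounded}
|P_f|\le1\quad\text{on }\Big[\frac aM,\frac{a+1}M\Big]
\quad\text{for every }a\in\Z_M\setminus\A.
\end{equation}
Then $r_k^2\ge(1-\|f\|^{-2})\,r_{k-1}^2$ for all $k\ge1$.
\end{lemm}

\begin{proof}
Choose a unit vector $v$ supported in $\C_{k-1}$ with
$\|\one_{\C_{k-1}}\F_{M^{k-1}}v\|=r_{k-1}$. Define
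\[
u(b+Ml)=f(b)v(l),\qquad b\in\Z_M,\ l\in\Z_{M^{k-1}}.
\]
Then $u$ is supported in $\C_k$ and $\|u\|=\|f\|$. For $j\in\C_{k-1}$ and $a\in\A$,
the sums over $b$ and $l$ separate:
\[
\F_{M^k}u(j+M^{k-1}a)
=\frac1{\sqrt M}\,P_f\Big(\frac aM+\frac j{M^k}\Big)\,\F_{M^{k-1}}v(j).
\]
Apply~\eqref{eqn: parseval} with $y=j/M^k\in[0,\frac1M)$. By~\eqref{eqn: bounded},
the digits $a\notin\A$ contribute at most $1$ to its left-hand side. Hence
\[
\sum_{a\in\A}|\F_{M^k}u(j+M^{k-1}a)|^2\ge(\|f\|^2-1)\,|\F_{M^{k-1}}v(j)|^2.
\]
Summing over $j\in\C_{k-1}$ gives $r_k^2\|f\|^2\ge(\|f\|^2-1)\,r_{k-1}^2$.
\end{proof}

We now want $f$ of large norm satisfying~\eqref{eqn: bounded}. Recall that the
Chebyshev polynomial $T_n$ has degree $n$, has the same parity as $n$, and satisfies
\[
T_n(\cos t)=\cos nt,\qquad T_n(\cosh t)=\cosh nt.
\]

\begin{lemm}\label{lemma: chebyshev}
Let $\A=\{s,\dots,s+L-1\}\subset\Z_M$ with $L<M$. There is a vector $f$ supported
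in $\A$ which satisfies~\eqref{eqn: bounded} and
\begin{equation}\label{eqn: eta}
\|f\|^{-2}\le\eta:=4L\,e^{-\pi L(L-1)/M}.
\end{equation}
\end{lemm}

\begin{proof}
Put $n=L-1$ and $\theta=\frac{\pi L}{2M}\in(0,\frac\pi2)$, and let $c$ be the midpoint
of $[\frac sM,\frac{s+L}M]$. Consider
\[
P(x)=\e\big((s+\tfrac n2)x\big)\;T_n\big(\cosh\theta\,\cos\pi(x-c)\big).
\]
By the degree and parity of $T_n$, the second factor is a linear combination of the
functions $\e(mx/2)$ with $m=-n,-n+2,\dots,n$. Thus $P=P_f$ for some $f$ supported
in~$\A$.

If $x$ lies in one of the intervals in~\eqref{eqn: bounded}, its distance to $c+\Z$
is at least $\frac L{2M}$, so $|\cos\pi(x-c)|\le\cos\theta$. Moreover
$\cosh\theta\cos\theta\le1$, since $\log(\cosh t\cos t)$ vanishes at $0$ and has
derivative $\tanh t-\tan t\le0$ on $[0,\frac\pi2)$. The argument of $T_n$ therefore
lies in $[-1,1]$, which gives $|P(x)|\le1$.

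Finally, the Cauchy--Schwarz inequality gives
\[
\sqrt L\,\|f\|\ge|P(c)|=\cosh n\theta\ge\tfrac12e^{n\theta},
\]
and this is~\eqref{eqn: eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: small}]
The alphabet consists of $L=M^\delta+O(1)$ consecutive digits, which gives the
statement about dimension. As $M\to\infty$ we have $L(L-1)/M=M^{2\delta-1}+o(1)$, so
\[
\eta=(4+o(1))\,M^\delta e^{-\pi M^{2\delta-1}}\to0.
\]
Take $M$ so large that $\eta\le\frac12$. Lemmas~\ref{lemma: one step}
and~\ref{lemma: chebyshev} give $r_k^2\ge(1-\eta)^k\ge e^{-2\eta k}$ for all~$k$.
By~\eqref{eqn: beta},
\[
\beta\le\frac\eta{\log M}\le M^\delta e^{-\pi M^{2\delta-1}}
\]
for large $M$. The second inequality in~\eqref{eqn: small} holds for large $M$
because $M^\delta e^{-\frac{3\pi}4M^{2\delta-1}}\to0$.
\end{proof}

\section{A large exponent for dilated Cantor sets}

Throughout this section we make the assumptions of Theorem~\ref{thm: dilated}. Our
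only tool is that a bounded product in the phase can be dropped at the cost of a
constant. This device is standard, for instance in algorithms for the nonuniform
Fourier transform~\cite{AD96,RT18}.

\begin{lemm}\label{lemma: phase}
Let $W=(W_{jl})$ be a finite matrix, and let $x_j,y_l$ be real numbers with
$|x_jy_l|\le1$ for all $j,l$. Then the matrix $(\e(x_jy_l)W_{jl})$ has norm at most
$e^{2\pi}\|W\|$.
\end{lemm}

\begin{proof}
This matrix equals $\sum_{n\ge0}\frac{(-2\pi i)^n}{n!}X^nWY^n$, where
$X=\operatorname{diag}(x_j)$ and $Y=\operatorname{diag}(y_l)$ satisfy
$\|X\|\,\|Y\|\le1$.
\end{proof}

Keeping $\alpha$ fixed, define for every $k\ge1$ the matrix
\[
K_k=\big(\e(\alpha jl/M^k)\big)_{j,l\in\C_k}.
\]
Lemma~\ref{lemma: phase} removes the rounding in $\C_k(N)$ and reduces $K_k$ to $K_1$.

\begin{lemm}\label{lemma: reduction}
We have
\begin{equation}\label{eqn: reduction}
\|\one_{\C_k(N)}\F_N\one_{\C_k(N)}\|\le e^{4\pi}N^{-1/2}\|K_k\|,\qquad
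\|K_k\|\le e^{2\pi(k-1)}\|K_1\|^k.
\end{equation}
\end{lemm}

\begin{proof}
Write $\lceil\alpha j\rceil=\alpha j+s_j$ with $0\le s_j<1$. Since $\alpha\ge1$, the
map $j\mapsto\lceil\alpha j\rceil$ is a bijection from $\C_k$ to $\C_k(N)$. For
$j,l\in\C_k$,
\[
\frac{\lceil\alpha j\rceil\lceil\alpha l\rceil}N
=\frac{\alpha jl}{M^k}+\frac j{M^k}\cdot s_l+s_j\cdot\frac{\lceil\alpha l\rceil}N.
\]
The last two products lie in $[0,1]$, so two applications of
Lemma~\ref{lemma: phase} give the first inequality.

For the second, let $k\ge2$. By~\eqref{eqn: digits} we may write $j=j'+M^{k-1}a$ and
$l=b+Ml'$ with $a,b\in\A$ and $j',l'\in\C_{k-1}$. Then
\[
\frac{\alpha jl}{M^k}
=\frac{\alpha j'l'}{M^{k-1}}+\alpha al'+\frac{\alpha ab}M+\frac{\alpha j'}{M^k}\cdot b.
\]
Since $j'<LM^{k-2}$ and $b<L$, the last product lies between $0$ and
$\alpha L^2/M^2\le1$. By Lemma~\ref{lemma: phase} we can drop it at the cost of a
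factor $e^{2\pi}$. The operator that remains sends $u=u(b,l')$ to
\[
(j',a)\ \longmapsto\ \sum_{l'\in\C_{k-1}}\e\Big(\frac{\alpha j'l'}{M^{k-1}}\Big)\,
\e(\alpha al')\sum_{b\in\A}\e\Big(\frac{\alpha ab}M\Big)u(b,l').
\]
It applies $K_1$ for each fixed $l'$, multiplies by numbers of modulus one, and then
applies $K_{k-1}$ for each fixed $a$. Thus
$\|K_k\|\le e^{2\pi}\|K_1\|\,\|K_{k-1}\|$, and induction finishes the proof.
\end{proof}

The rational approximation enters only in the bound for $K_1$.

\begin{prop}\label{prop: K1}
We have $\|K_1\|\le2e^{2\pi}L/\sqrt q$.
\end{prop}

\begin{proof}
Let $\omega=\alpha/M$ and $W=(\e(\omega ab))_{a,b\in\Z_q}$. As $p$ and $q$ are coprime,
the matrix $(\e(pab/q))_{a,b\in\Z_q}$ is $\sqrt q\,\F_q$ with its rows permuted.
By~\eqref{eqn: approx}, $|(\omega-\frac pq)ab|\le1$ for $a,b\in\Z_q$. Hence
$\|W\|\le e^{2\pi}\sqrt q$ by Lemma~\ref{lemma: phase}.

Put $m=\lceil L/q\rceil\le2L/q$. Then $K_1$ is a submatrix of
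$(\e(\omega ab))_{0\le a,b<mq}$, which we view as an $m\times m$ array of $q\times q$
blocks. The identity
\[
(a_0+a)(b_0+b)=(a_0+a)b_0+ab+a_0b
\]
shows that each block is $W$ multiplied on both sides by diagonal unitary matrices.
An $m\times m$ array of blocks of norm $\|W\|$ has norm at most $m\|W\|$, by the
Cauchy--Schwarz inequality. So $\|K_1\|\le m\|W\|\le2e^{2\pi}L/\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dilated}]
Lemma~\ref{lemma: reduction} and Proposition~\ref{prop: K1} give
\[
\|\one_{\C_k(N)}\F_N\one_{\C_k(N)}\|
\le e^{2\pi}(2e^{4\pi})^k\,N^{-1/2}\,(M^k)^{\delta-\frac\gamma2}.
\]
Since $M^k\le N$ and $\gamma\le\delta$, this implies~\eqref{eqn: dilated}. If
$M\ge C_0^{1/\epsilon}$, then $C_0^k\le M^{\epsilon k}\le N^\epsilon$.
\end{proof}

\begin{Remark}
The assumption $\delta\le\frac12$ was used only to ensure that $\alpha L^2\le M^2$.
Theorem~\ref{thm: dilated} therefore also holds for $\frac12<\delta<1$, provided
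that $1\le\alpha\le M^{2-2\delta}$.
\end{Remark}

\end{document}
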